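\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[A short proof of the Booker--Thorne theorem]
{A short proof of the Booker--Thorne theorem on zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Booker and Thorne that a
polynomial in distinct cuspidal automorphic $L$-functions satisfying the
Ramanujan conjecture has zeros to the right of the line $\Re(s)=1$,
unless it is a monomial. We also recover their lower bound for the
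number of such zeros. The fixed point and matrix constructions of the
original proof are replaced by one explicit twist of the Euler products
and a first-order Taylor expansion.
\end{abstract}

\maketitle
\section{Introduction}
In \cite{BT}, Booker and Thorne showed that, under the Ramanujan
conjecture, a polynomial combination of automorphic $L$-functions can be
free of zeros in the half-plane $\Re(s)>1$ only if it consists of a
single term. The first examples of this phenomenon were the Hurwitz and
Epstein zeta-functions studied by Davenport and Heilbronn \cite{dh}.
Conrey and Ghosh \cite{cg} later treated the $L$-function of the cusp
form $\Delta^2$, and Saias and Weingartner \cite{SW}, whose method is
the basis of \cite{BT}, settled the case of linear combinations of
Dirichlet $L$-functions. In this paper we give a much shorter proof of
the results of \cite{BT}. For classical modular forms, the statement is
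as follows:
\begin{theorem}[Booker--Thorne]\label{thm:classical}
Suppose that $f\in S_k(\Gamma_1(N))$ and that
$\Lambda_f(s)=\int_0^\infty f(iy)y^{s-1}\,dy$ has no zeros with
$\Re(s)>\frac{k+1}2$. Then $f$ is an eigenvector of every Hecke operator
$T_p$ with $p\nmid N$.
\end{theorem}

This is a consequence of the main theorem \cite[Theorem~1.2]{BT}, which
we prove together with the quantitative refinement stated in the second
remark after it:
\begin{theorem}[Booker--Thorne]\label{thm:main}
Let $\pi_1,\ldots,\pi_n$ be unitary cuspidal automorphic representations
of $\GL_{r_1}(\mathbb{A}_\Q),\ldots,\GL_{r_n}(\mathbb{A}_\Q)$, no two of
them isomorphic, for which the generalized Ramanujan conjecture holds at
every finite place. Let $R$ be the ring of finite Dirichlet series with
complex coefficients, and suppose that $P\in R[x_1,\ldots,x_n]$ is not of
the form $D(s)x_1^{d_1}\cdots x_n^{d_n}$ with $D\in R$ and
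$d_1,\ldots,d_n\in\Z_{\ge0}$. Then
$$
F(s)=P(L(s,\pi_1),\ldots,L(s,\pi_n))
$$
has a zero with $\Re(s)>1$. More precisely, there exists $\eta>0$ such
that whenever $1<\sigma_1<\sigma_2\le1+\eta$, we have
\begin{equation}\label{eqn:count}
\#\bigl\{s\in\C:\sigma_1\le\Re(s)\le\sigma_2,\ |\Im(s)|\le T,\ F(s)=0\bigr\}
\gg_{F,\sigma_1,\sigma_2}T
\end{equation}
for all $T\ge T_0(F,\sigma_1,\sigma_2)$.
\end{theorem}

\begin{remarks}\hspace{1cm}
\begin{enumerate}
\item The proof in \cite{BT} shows that the Euler products over large
primes can be twisted so as to take $n$ prescribed values exactly. This
requires Rankin--Selberg estimates in arithmetic progressions, an
inductive construction of matrices in a compact subset of $\GL_n(\C)$, a
continuous decomposition theorem for such matrices, and two applications
of Brouwer's fixed point theorem in $\C^n$. The values to be prescribed
come from the Nullstellensatz. None of these is needed here, and our
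only topological tool is the winding number of a plane curve.

\item Righetti \cite{righetti} extended Theorem~\ref{thm:main} to an
axiomatic class of Euler products. He replaces the arithmetic
progressions by other sets of primes of positive density, and keeps the
decomposition theorem \cite[Proposition~3.2]{BT}. (See also Nakamura and
Pa\'nkowski \cite{np} for a single Euler product.) For linear
combinations, Andersson \cite{andersson} gave a different proof, which
allows weaker bounds in place of the Ramanujan conjecture. He deduces
the existence of zeros from a joint universality theorem, proved by
successive approximation on blocks of primes, rounding of coefficients
to the unit circle, and approximation by Laplace transforms. We work in
the setting of \cite{BT} and make no claim about these wider classes.

\item Several ingredients of our proof are borrowed. The reduction to
finding a zero of a twist (Lemma~\ref{lem:bohr}) goes back to Bohr, and
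is used in \cite{dh,SW,BT,righetti}. Letting the twist vary continuously
and applying a topological argument is the idea of \cite{SW}. Twists
chosen to correlate with the conjugates of the Dirichlet coefficients
occur in \cite[Proposition~3.3]{BT} and \cite[\S4.1]{andersson}, and
working at a height where no coefficient of $P$ vanishes is taken from
\cite[\S4]{BT}. What we believe to be new is the explicit twist of
Proposition~\ref{prop:twist}, and the resulting reduction to a
polynomial in one variable.
\end{enumerate}
\end{remarks}

\subsection*{Summary of the proof}
It suffices to produce a zero after multiplying each $p^{-s}$ by a number
$\chi(p)$ of modulus $1$. We work at a point $s=\sigma+i\tau$, where
$\tau$ is fixed and $\sigma\to1^+$. Since $\sum_pp^{-\sigma}$ is about
$\log\frac1{\sigma-1}$, rotating every prime through an angle of order
$1/\log\frac1{\sigma-1}$ can change the logarithms of the $L$-values by
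amounts of order $1$, and for angles this small only the linear term of
the Taylor expansion matters. The Rankin--Selberg estimates of
Lemma~\ref{lem:sump} evaluate that term. In
Proposition~\ref{prop:twist} we use them to write down angles which, in
the limit, multiply each $L(s,\pi_j)$ by any desired factor $e^{w_j}$.

In Section~\ref{sec:main} we let $(w_1,\ldots,w_n)$ run along a complex
line with parameter $z$. The twisted value of $F$ then converges to a
polynomial in $e^z$ with at least two terms. This limit has a zero, and
Rouch\'e's theorem shows that the zero persists for all $\sigma$ close
to~$1$.

\section{Preliminaries}
\subsection{Automorphic $L$-functions}
With $\pi_j$ as in Theorem~\ref{thm:main} and $\Re(s)>1$, write
\begin{equation}\label{eqn:euler}
L_j(s)=L(s,\pi_j)=\sum_{m=1}^\infty\frac{\lambda_j(m)}{m^s}
=\prod_p\prod_{\ell=1}^{r_j}\bigl(1-\alpha_{j,p,\ell}\,p^{-s}\bigr)^{-1}.
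\end{equation}
The Ramanujan conjecture gives $|\alpha_{j,p,\ell}|\le1$, so the series
and the product converge absolutely, and
$\lambda_j(p)=\sum_\ell\alpha_{j,p,\ell}$ is bounded. Let $S$ be the
finite set of primes at which some $\pi_j$ ramifies. For $p\notin S$ we
have $|\alpha_{j,p,\ell}|=1$, and the contragredient $\widetilde\pi_j$
has Satake parameters
$\alpha_{j,p,\ell}^{-1}=\overline{\alpha_{j,p,\ell}}$.

We quote two standard facts. First, each $L_j(s)$ continues
meromorphically to $\C$ \cite{gj}. Second, let $\pi$ and $\pi'$ be
unitary cuspidal automorphic representations of general linear groups
over $\Q$, unramified at each prime $p\notin S$, with Satake parameters
$\alpha_{p,\ell}$ and $\alpha'_{p,\ell'}$ there. Then the
Rankin--Selberg product
$$
L^S(s,\pi\times\pi')=\prod_{p\notin S}\prod_{\ell,\ell'}
\bigl(1-\alpha_{p,\ell}\,\alpha'_{p,\ell'}\,p^{-s}\bigr)^{-1}
$$
continues meromorphically to $\C$. At $s=1$ it has a simple pole if
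$\pi'\cong\widetilde\pi$, and is finite and non-zero otherwise
\cite{js,shahidi,mw}.

\begin{lemma}\label{lem:sump}
Let $1\le j,k\le n$, and let $\delta_{jk}$ be the Kronecker delta.
As $\sigma\to1^+$, we have
\begin{equation}\label{eqn:orth}
\sum_p\frac{\lambda_j(p)\overline{\lambda_k(p)}}{p^\sigma}
=\delta_{jk}\log\frac1{\sigma-1}+O(1)
\end{equation}
and, for each fixed $\tau\in\R$ outside a countable set,
\begin{equation}\label{eqn:generic}
\sum_p\frac{\lambda_j(p)\lambda_k(p)}{p^{\sigma+2i\tau}}=O_\tau(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $(\pi',\lambda')$ be either $(\widetilde\pi_k,\overline{\lambda_k})$
or $(\pi_k,\lambda_k)$, and put $Z(s)=L^S(s,\pi_j\times\pi')$. By the
Ramanujan bound, the Euler product defines a continuous logarithm
$$
\log Z(s)=\sum_p\lambda_j(p)\lambda'(p)p^{-s}+O(1)
\quad\text{for }\Re(s)>1.
$$
If $(\sigma-1)^bZ(\sigma+it)$ has a finite non-zero limit as
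$\sigma\to1^+$, then its continuous logarithm
$b\log(\sigma-1)+\log Z(\sigma+it)$ stays bounded. For
$\pi'=\widetilde\pi_k$ this applies with $t=0$ and $b=\delta_{jk}$, and
gives \eqref{eqn:orth}. For $\pi'=\pi_k$ it applies with $t=2\tau$ and
$b=0$, unless $1+2i\tau$ is one of the countably many zeros and poles of
$Z$, and gives \eqref{eqn:generic}.
\end{proof}

\subsection{Two classical lemmas}
The first is Rouch\'e's theorem, in a form in which one of the two
functions need only be continuous.

\begin{lemma}\label{lem:rouche}
Let $K\subseteq\C$ be a closed disk, and let $g$ be holomorphic on a
neighborhood of $K$ and zero at its center. If $h:K\to\C$ is continuous
and $|h-g|<|g|$ on $\partial K$, then $h$ has a zero in $K$.
\end{lemma}
\begin{proof}
None of the functions $g+u(h-g)$, $0\le u\le1$, vanishes on $\partial K$.
Hence the loops $h|_{\partial K}$ and $g|_{\partial K}$ have the same
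winding number about $0$, which is positive by the argument principle.
If $h$ had no zero in $K$, then shrinking $\partial K$ to a point would
show that this number is $0$.
\end{proof}

By a \emph{twist} we mean a completely multiplicative function
$\chi:\Z_{>0}\to S^1$, not necessarily periodic. For a Dirichlet series
$G(s)=\sum_ma_mm^{-s}$ we put $G^\chi(s)=\sum_ma_m\chi(m)m^{-s}$. The
Dirichlet series that converge absolutely for $\Re(s)>1$ form a ring
containing $R$ and the $L_j$, and the map $G\mapsto G^\chi$ respects
sums and products.

\begin{lemma}\label{lem:bohr}
Let $F(s)=\sum_ma_mm^{-s}$ be any Dirichlet series that converges
absolutely for $\Re(s)>1$. If $F^\chi(s_0)=0$ for some twist $\chi$, and
$1<\sigma_1<\Re(s_0)<\sigma_2$, then \eqref{eqn:count} holds for all
large $T$.
\end{lemma}
\begin{proof}
We may assume that some $a_m$ is non-zero, so that the zeros of $F^\chi$
are isolated. Choose a closed disk $K$ centered at $s_0$, inside the
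strip $\sigma_1\le\Re(s)\le\sigma_2$, such that
$\gamma=\min_{\partial K}|F^\chi|>0$. For $s\in K$ and $t\in\R$,
$$
|F(s+it)-F^\chi(s)|\le
\sum_{m=1}^\infty\frac{|a_m|}{m^{\sigma_1}}\,\bigl|m^{-it}-\chi(m)\bigr|.
$$
Fix $M$ so that the terms with $m>M$ contribute less than $\gamma/2$ for
every $t$. The other terms also contribute less than $\gamma/2$ provided
that $p^{-it}$ is close enough to $\chi(p)$ for each prime $p\le M$.
The numbers $\log p$ are linearly independent over $\Q$, so by the
Kronecker--Weyl equidistribution theorem this happens for a set of
$t\in[-T,T]$ of measure $\gg T$, once $T$ is large. For each such $t$,
Lemma~\ref{lem:rouche} gives a zero of $F$ in $K+it$. Any one zero
arises only from $t$ in an interval of length at most
$\sigma_2-\sigma_1$. Thus the strip contains $\gg T$ distinct zeros with
$|\Im(s)|\le T+O(1)$, and the lemma follows.
\end{proof}

\section{Simultaneous rescaling of $n$-tuples of $L$-values}
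The following proposition takes the place of Section~3 of \cite{BT}.

\begin{proposition}\label{prop:twist}
Fix $\tau\in\R$ such that \eqref{eqn:generic} holds for all $j$ and $k$.
For $\sigma\in(1,2)$ and $w=(w_1,\ldots,w_n)\in\C^n$, put
$\varepsilon=1/\log\frac1{\sigma-1}$ and define a twist
$\chi=\chi_{\sigma,w}$ by
\begin{equation}\label{eqn:twist}
\chi(p)=\exp\bigl(u_p-\overline{u_p}\bigr),\quad\text{where}\quad
u_p=\varepsilon\,p^{i\tau}\sum_{k=1}^nw_k\overline{\lambda_k(p)}.
\end{equation}
Then as $\sigma\to1^+$ we have $\chi(p)=1+O(\varepsilon)$ and
$$
L_j^\chi(\sigma+i\tau)=e^{w_j+O(\varepsilon)}L_j(\sigma+i\tau),
\quad j=1,\ldots,n,
$$
uniformly in $p$ and for $w$ in any bounded set.
\end{proposition}
\begin{proof}
Since $u_p-\overline{u_p}$ is purely imaginary, $\chi$ is indeed a twist.
The $\lambda_k(p)$ are bounded, so $u_p=O(\varepsilon)$ and
\begin{equation}\label{eqn:taylor}
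\chi(p)-1=u_p-\overline{u_p}+O(\varepsilon^2)=O(\varepsilon).
\end{equation}
Write $s=\sigma+i\tau$. By \eqref{eqn:euler} we have
$L_j^\chi(s)=e^{W_j}L_j(s)$, where
$$
W_j=\sum_p\sum_{\nu=1}^\infty\frac{\chi(p)^\nu-1}{\nu p^{\nu s}}
\sum_{\ell=1}^{r_j}\alpha_{j,p,\ell}^\nu.
$$
As $|\chi(p)^\nu-1|\le\nu|\chi(p)-1|$, the terms with $\nu\ge2$
contribute
$\ll\varepsilon\sum_p\sum_{\nu\ge2}p^{-\nu}\ll\varepsilon$. Inserting
\eqref{eqn:taylor} into the terms with $\nu=1$, we find that
\begin{align*}
W_j={}&\varepsilon\sum_{k=1}^nw_k
\sum_p\frac{\lambda_j(p)\overline{\lambda_k(p)}}{p^\sigma}
-\varepsilon\sum_{k=1}^n\overline{w_k}
\sum_p\frac{\lambda_j(p)\lambda_k(p)}{p^{\sigma+2i\tau}}\\
&+O\Bigl(\varepsilon+\varepsilon^2\sum_pp^{-\sigma}\Bigr).
\end{align*}
The first term is $w_j+O(\varepsilon)$ by \eqref{eqn:orth}, the second is
$O(\varepsilon)$ by \eqref{eqn:generic}, and the third is
$O(\varepsilon)$ because
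$\sum_pp^{-\sigma}\le\log\zeta(\sigma)\ll\varepsilon^{-1}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:classical}}
\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are two steps:
\begin{enumerate}[(1)]
\item We specialize $P$ to a polynomial $Q$ in one variable that has a
non-zero root.
\item We approximate $Q(e^z)$ by values of twists of $F$, and so turn
this root into zeros of $F$.
\end{enumerate}

For step (1), write $P=\sum_{d\in A}D_d(s)x_1^{d_1}\cdots x_n^{d_n}$,
where $A\subseteq\Z_{\ge0}^n$ is finite and every $D_d\in R$ is non-zero.
By hypothesis, $A$ has at least two elements. Fix $\tau\in\R$ such that
\eqref{eqn:generic} holds for all $j$ and $k$, and such that all of the
meromorphic functions $D_d$ and $L_j$ are finite and non-zero at
$1+i\tau$. These conditions exclude only countably many $\tau$.

Next we make Kronecker's substitution. Let $B$ be an integer larger than
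every coordinate of every $d\in A$, and put $v=(1,B,\ldots,B^{n-1})$.
The integers $d\cdot v$, for $d\in A$, have different expansions in base
$B$, so the polynomial
$$
Q(x)=\sum_{d\in A}D_d(1+i\tau)
\biggl(\prod_{j=1}^nL_j(1+i\tau)^{d_j}\biggr)x^{d\cdot v}\in\C[x]
$$
has at least two non-zero terms. It therefore has a non-zero root, say
$e^{z_0}$. The entire function $g(z)=Q(e^z)$ vanishes at $z_0$ but not
identically, so we may fix a closed disk $K$ centered at $z_0$ with
$\min_{\partial K}|g|>0$.

For step (2), given $\sigma\in(1,2)$ and $z\in K$, let
$\chi=\chi_{\sigma,zv}$ be the twist \eqref{eqn:twist} with $w=zv$, and
set
$$
h_\sigma(z)=F^\chi(\sigma+i\tau)
=\sum_{d\in A}D_d^\chi(\sigma+i\tau)
\prod_{j=1}^nL_j^\chi(\sigma+i\tau)^{d_j}.
$$
For fixed $\sigma$, each $\chi(m)$ is a continuous function of $z$ and
the Dirichlet series for $F^\chi(\sigma+i\tau)$ converges uniformly in
$z$, so $h_\sigma$ is continuous. Now let $\sigma\to1^+$. By
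Proposition~\ref{prop:twist} we have $\chi(m)\to1$ for each fixed $m$,
and
$$
D_d^\chi(\sigma+i\tau)\to D_d(1+i\tau),\qquad
L_j^\chi(\sigma+i\tau)\to e^{zv_j}L_j(1+i\tau),
$$
all uniformly for $z\in K$. Hence $h_\sigma\to g$ uniformly on $K$, and
there exists $\eta\in(0,1)$ such that $|h_\sigma-g|<|g|$ on $\partial K$
for every $\sigma\in(1,1+\eta]$. For each such $\sigma$,
Lemma~\ref{lem:rouche} shows that $h_\sigma$ has a zero. In other words,
$F^\chi(\sigma+i\tau)=0$ for some twist $\chi$. Given
$1<\sigma_1<\sigma_2\le1+\eta$, we take
$\sigma=\frac{\sigma_1+\sigma_2}2$, and \eqref{eqn:count} follows from
Lemma~\ref{lem:bohr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By the theory of newforms \cite{li}, we can write
$f(z)=\sum_{j=1}^n\sum_{m\mid N/N_j}c_{j,m}f_j(mz)$, where the $f_j$ are
distinct normalized newforms of weight $k$ and levels $N_j\mid N$. The
associated unitary cuspidal representations $\pi_j$ are pairwise
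non-isomorphic, and they satisfy the Ramanujan conjecture (see
\cite{deligne,ds} for $p\nmid N_j$ and \cite{li} for $p\mid N_j$).
With $\kappa=\frac{k-1}2$ and $D_j(s)=\sum_mc_{j,m}m^{-s-\kappa}$, we have
$$
\Lambda_f(s+\kappa)=(2\pi)^{-s-\kappa}\Gamma(s+\kappa)
\sum_{j=1}^nD_j(s)L(s,\pi_j)\quad\text{for }\Re(s)>1.
$$
Since this has no zeros, Theorem~\ref{thm:main} shows that exactly one
$D_j$ is non-zero. For that $j$ and any prime $p\nmid N$, the forms
$f_j(mz)$ are eigenvectors of $T_p$ with a common eigenvalue, so $f$ is
an eigenvector as well.
\end{proof}

\end{document}
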